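\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stationary competitive Hele-Shaw droplets\\ and Dirichlet's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Viklund and Witt Nystr\"om that the competitive Hele-Shaw problem on a Riemann surface of finite type has a stationary solution in a prescribed homotopy class. The proof follows a single function, the pressure, instead of the droplets. The square root of the pressure has a modulus of continuity that does not depend on the droplets, so a sequence maximizing the reduced Green's energy has a uniformly convergent subsequence. By Dirichlet's principle the limit has the form $|\Re w^{k/2}|$ near each of its zeros, and the interfaces are found on its zero set. We need no kernel convergence, no quasiconformal variation, and no global theory of trajectories.
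\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and definition of the model}

In Hele-Shaw flow with injection, a region of fluid expands at a speed given by the gradient of its Green's function. In the competitive version, introduced by Viklund and Witt Nystr\"om \cite{VWN}, several such regions share a surface and press against each other. We recall from \cite{VWN} what is needed to describe the equilibria.

\subsubsection*{Droplets}
Let $\Sigma=X\setminus P$, where $X$ is a closed Riemann surface and $P$ is a finite, possibly empty, set of punctures. Replacing each puncture by its circle of directions gives a compact surface $\mathring\Sigma$.

An \emph{interface} is a closed, null-homotopic, piecewise regular curve $\gamma$ in $\mathring\Sigma$ that becomes simple after arbitrarily small deformations. Each such deformation bounds a disc, which we take to lie on its left. The \emph{droplet} $D$ of $\gamma$ consists of the points of $\Sigma\setminus\gamma$ that lie in these discs when the deformation is small. It is a union of simply connected components of $\Sigma\setminus\gamma$.

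A \emph{source divisor} in $D$ is a nonempty finite sum $d=\sum a_jz_j$ with $a_j>0$ and $z_j\in D$. Its \emph{pressure} is $G_{D,d}=\sum a_jG_D(\cdot,z_j)$. Here the Green's function has singularity $-\log|z|$ and is zero outside the component containing its pole.

\begin{df}
A configuration $\cD=(D^i,\gamma^i,d^i)_{i=1}^n$ of droplets, interfaces and source divisors is \emph{admissible} if the droplets are disjoint and the interfaces do not cross. The latter means that the simple deformations above can be chosen pairwise disjoint.
\end{df}

\begin{df}
An admissible configuration is a \emph{stationary solution} if the following two conditions hold. At every regular interface point in $\Sigma$, the gradients of the pressures on the two sides, which may belong to the same droplet, add up to zero. No droplet has an inward slit whose tip lies in $\Sigma$.
\end{df}

\subsection{Stationary solutions and quadratic differentials}

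Fix an admissible configuration $\cD_0=(D_0^i,\gamma_0^i,d^i)_{i=1}^n$. Write $d=\sum_i d^i=\sum_j a_jz_j$, $|d|=\sum_j a_j$ and $S=\supp d$. Let $\cH(\cD_0)$ be the set of admissible configurations with the same divisors in which each $\gamma^i$ is homotopic to $\gamma^i_0$ in $\mathring\Sigma\setminus S$. We shall prove the main result of \cite{VWN}.

\begin{thm}[{\cite[Theorem 1.7]{VWN}}]\label{thm:main}
Assume that $n>1$ if $\Sigma=\CC$ and that $n>2$ if $\Sigma=\hat\CC$. Then $\cH(\cD_0)$ contains a stationary solution.
\end{thm}

As in \cite{VWN}, the solution maximizes an energy. Fix a coordinate $z$ centered at each source. We say that a function $f$ \emph{has poles $d$} if $f+a_j\log|z|$ is harmonic near $z_j$ for every $j$, and we then put
\[
I(f)=\sum_j a_j\,\bigl(f+a_j\log|z|\bigr)(z_j).
\]
The \emph{reduced Green's energy} of $\cD\in\cH(\cD_0)$ is $I(\cD)=I(G_\cD)$, where $G_\cD=\sum_iG_{D^i,d^i}$. A change of coordinates only adds a constant to $I$. The next statement includes the solution of the extremal problem in \cite[Proposition 1.8]{VWN}.

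\begin{prop}\label{prop:main}
Under the assumptions of Theorem~\ref{thm:main}, $I$ attains its maximum over $\cH(\cD_0)$ at a configuration $\cD$ with the following properties.
\begin{enumerate}
\item[(i)] The union of the droplets is $X\setminus\Gamma$, where $\Gamma\supset P$ is a finite graph. The interfaces trace $\Gamma$ and turn back only at punctures.
\item[(ii)] Each $x\in\Gamma$ is the center of a holomorphic coordinate $w$ in which $G_\cD=|\Re w^{k/2}|$. Here $k\ge1$ is an integer, and $k\ge2$ if $x\notin P$.
\item[(iii)] $(\partial_zG_\cD)^2dz^2$ extends to a meromorphic quadratic differential on $X$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sect:stationary}. Its plan is that of \cite{VWN}: maximize $I$, apply Weyl's lemma, and push the curves onto the resulting graph. There, the energy is bounded by Montel's theorem, and the limit is assembled one droplet component at a time from Riemann maps and Carath\'eodory's kernel theorem. The limit is then varied using a formula for Green's functions under quasiconformal deformation, and two lemmas on tubular neighborhoods produce the interfaces.

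Here a single inequality for $\sqrt{G}$, Lemma~\ref{lem:modulus}, supplies both the bound and the limit, for all surfaces at once. The variation becomes a change of variables in a Dirichlet integral. The graph is the zero set of the limit, and the interfaces are curves that cross its dual arcs as few times as possible. The only results we quote are Green's formula, the maximum principle, the Arzel\`a--Ascoli theorem, Weyl's lemma and elementary surface topology.

\subsection{Further remarks}

\paragraph{Earlier work.}
With one source per droplet, the extremal problem is a classical one of Jenkins \cite{Jenkins} and Strebel \cite{Strebel}. For planar sets with several poles, $I$ is essentially the reduced modulus studied by Dubinin \cite{Dubinin}. Jenkins--Strebel differentials were constructed from Dirichlet integrals by Renelt \cite{Renelt} and from harmonic maps to graphs by Wolf \cite{Wolf}; see \cite{GW} for poles of higher order. None of these existence theorems is used below.

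\paragraph{Origin of the tools.}
Lemma~\ref{lem:modulus} is Lebesgue's oscillation estimate \cite{Lebesgue}, applied to a truncated Green's function. That connected complements give compactness in two dimensions is the idea behind \v{S}ver\'ak's theorem \cite{Sverak}, and Green's function estimates play a similar role in \cite{BGK}. Lemma~\ref{lem:hopf} is the standard argument for the holomorphy of a Hopf differential \cite{Schoen}. Reading off a function from its Hopf differential, as in Lemma~\ref{lem:local}, follows \cite{Wolf}. Removing bigons is also standard \cite[Section 1.2]{FM}.

\section{Preliminaries}

\subsection{Disc systems}

The points of $S\cup P$ will be called \emph{marked}. The assumptions of Theorem~\ref{thm:main}, in force from now on, say that
\begin{equation}\label{eq:H}
n+\#P\ge3\quad\text{if } X=\hat\CC .
\end{equation}
We scale the coordinates at the sources so that the closed discs $\{|z|\le2\}$ are disjoint and each contains only one marked point.

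\begin{df}
A \emph{disc system} is a union $U=U^1\cup\dots\cup U^n$ of smoothly bounded open discs with disjoint closures in $\Sigma$, such that $U^i\cap S=\supp d^i$ and $\partial U^i$ is homotopic to $\gamma^i_0$ in $\mathring\Sigma\setminus S$.
\end{df}

An isotopy of $X$ fixing the marked points takes disc systems to disc systems. Small smooth deformations of the interfaces of any $\cD\in\cH(\cD_0)$ into disjoint simple curves in $\Sigma$ bound a disc system. Indeed, each of the discs contains its own sources and no other marked point. So no two are nested, and by \eqref{eq:H} no two cover a sphere; hence they are disjoint. In particular disc systems exist, and every compact subset of $\bigcup_iD^i$ lies in one.

\begin{lemma}\label{lem:large}
If $U$ is a disc system, then $K=X\setminus U$ is connected and does not lie in a smooth closed disc containing at most one marked point.
\end{lemma}

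\begin{proof}
Removing discs with disjoint closures leaves a surface connected. Suppose $K$ lies in such a disc $B$. After enlarging $B$ slightly, the connected set $\overline{X\setminus B}$ misses $K$, so it lies in one $U^i$. Then $\partial B$ bounds a disc in $U^i$. This disc is not $B$, so $X$ is a sphere. By \eqref{eq:H} at least two marked points lie outside $U^i$, hence in $B$, a contradiction.
\end{proof}

\subsection{Reduced Green's energy and Dirichlet's principle}

For a smoothly bounded open set $V$ with $S\subset V\subsetneq X$, let $G_V$ be the function with poles $d$ that is continuous off $S$, harmonic in $V\setminus S$, and zero outside $V$. Put
\[
M=\sup\{I(G_U): U\text{ a disc system}\}.
\]
Then
\begin{equation}\label{eq:sup}
I(\cD)\le M\quad\text{for all }\cD\in\cH(\cD_0).
\end{equation}
Indeed, for $\eps>0$ the set $\{G_\cD\ge\eps\}$ is a compact subset of the droplets, so it lies in a disc system $U$. The maximum principle gives $G_U\ge G_\cD-\eps$ on this set, whence $I(\cD)\le M+\eps|d|$.

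If $f$ has poles $d$ and is locally Lipschitz off $S$, its renormalized Dirichlet integral is
\[
\cE(f)=\lim_{r\to0}\Bigl(\int_{X_r}|\nabla f|^2\,dA-2\pi\sum_ja_j^2\log\frac1r\Bigr),
\]
where $X_r$ is $X$ minus the discs $\{|z|<r\}$ at the sources. Green's formula on $V\cap X_r$ gives, as $r\to0$,
\begin{equation}\label{eq:green}
\cE(G_V)=2\pi I(G_V),\qquad
\int_X\nabla G_V\cdot\nabla\psi\,dA=2\pi\sum_ja_j\psi(z_j)
\end{equation}
for every Lipschitz function $\psi$ on $X$ that vanishes outside $V$.

\begin{lemma}[Dirichlet's principle]\label{lem:dirichlet}
If $f$ is as above and vanishes outside a disc system $U$, then $\cE(f)\ge4\pi I(f)-2\pi M$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:green} with $\psi=f-G_U$:
\[
\cE(f)\ge\cE(G_U)+2\int_X\nabla G_U\cdot\nabla\psi\,dA
=2\pi I(G_U)+4\pi\bigl(I(f)-I(G_U)\bigr).\qedhere
\]
\end{proof}

We use Weyl's lemma in the following form. If $\vp$ is locally integrable on a plane domain and $\int\vp\,\xi_{\bar z}\,dA=0$ for all smooth compactly supported $\xi$, then $\vp$ agrees almost everywhere with a holomorphic function.

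\section{Stationary solutions}\label{sect:stationary}

\subsection{The extremal pressure}

\begin{lemma}\label{lem:modulus}
Let $\{|z|\le1\}$ be any coordinate disc in $X$ with no source and at most one puncture. For every disc system $U$,
\[
\Bigl|\sqrt{G_U(x)}-\sqrt{G_U(y)}\Bigr|^2\le\frac{4\pi^2|d|}{\log(1/r)}
\qquad\text{whenever } |x|,|y|\le r<1 .
\]
\end{lemma}

\begin{proof}
Write $G=G_U$ and suppose that $t=G(x)>G(y)=s$. Taking $\psi=g:=\min(G,t)$ in \eqref{eq:green} gives $\int_X|\nabla g|^2dA=2\pi|d|t$.

Let $r<\rho<1$. Since $G$ is subharmonic off $S$, the circle $|z|=\rho$ contains a point where $G\ge t$. It also contains a point where $G\le s$. This is clear if the circle meets $K=X\setminus U$. If it does not, then by Lemma~\ref{lem:large} $K$ misses the whole disc $|z|\le\rho$, and $G$ is harmonic there. So $g$ oscillates by at least $t-s$ on the circle, and by Cauchy--Schwarz, for almost every $\rho$,
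\[
(t-s)^2\le2\pi\rho\int_{|z|=\rho}|\nabla g|^2\,|dz| .
\]
Dividing by $\rho$ and integrating gives $(t-s)^2\log(1/r)\le4\pi^2|d|t$. Finally, $\sqrt t-\sqrt s\le(t-s)/\sqrt t$.
\end{proof}

\begin{lemma}\label{lem:limit}
We have $M<\infty$. There are disc systems $U_\nu$ and a continuous $u:X\to[0,\infty]$ with poles $d$ such that $G_{U_\nu}-u\to0$ uniformly and $I(u)=M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:modulus} the functions $\sqrt{G_U}$ are equicontinuous on the connected set $X\setminus S$. By Lemma~\ref{lem:large} each of them has a zero in the compact set $X_1$. So they are locally uniformly bounded on $X\setminus S$.

Let $r_j\le1$ be the largest radius for which the disc $|z|<r_j$ at $z_j$ lies in $U$. Then $G_U\le C$ on $|z|=r_j$, with $C$ independent of $U$. For $r_j=1$ we have just seen this. For $r_j<1$, $G_U$ has a zero on the circle, and we go around it in a fixed number of steps, applying Lemma~\ref{lem:modulus} with $r=1/2$ to discs of radius $r_j/2$ centered on the circle. The maximum principle for $G_U+a_j\log|z|$ now gives
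\[
I(G_U)\le C|d|+\sum_ja_j^2\log r_j .
\]
Thus $M<\infty$, and along a maximizing sequence $U_\nu$ all $r_j$ stay above some $r_0>0$. By Arzel\`a--Ascoli a subsequence of $G_{U_\nu}$ converges locally uniformly on $X\setminus S$. The functions $G_{U_\nu}+a_j\log|z|$ are harmonic in $|z|<r_0$, so they converge uniformly near $z_j$ as well.
\end{proof}

Put $\Omega=\{u>0\}$ and $\Gamma=\{u=0\}$. By uniform convergence, for each $\eps>0$,
\begin{equation}\label{eq:inside}
\{u\ge\eps\}\subset U_\nu\quad\text{for all large }\nu .
\end{equation}
Hence $P\subset\Gamma$ and $u$ is harmonic in $\Omega\setminus S$. By the maximum principle every component of $\Omega$ contains a source.

\subsection{The quadratic differential}

\begin{lemma}\label{lem:hopf}
The differential $\vp\,dz^2=u_z^2\,dz^2$ on $\Omega$ extends meromorphically to $X$. Outside $S$ it has at most simple poles, and these lie in $P$. Moreover, $\Omega$ is dense.
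\end{lemma}

\begin{proof}
Set $\vp=0$ on $\Gamma$. If $\eps>0$ is a small regular value of $u$, then $u_\eps=(u-\eps)^+$ equals $G_V$ for $V=\{u>\eps\}$. So by \eqref{eq:green},
\[
\cE(u_\eps)=2\pi I(u_\eps)=2\pi(M-\eps|d|).
\]
Letting $\eps\to0$, we see that $\vp$ is locally integrable on $X\setminus S$.

Let $\xi$ be smooth with compact support in a coordinate disc free of marked points. For small real $t$ the map $h(z)=z+t\xi(z)$, extended by the identity, is a diffeomorphism of $X$ isotopic to the identity relative to $S\cup P$. By \eqref{eq:inside}, $f=u_\eps\circ h^{-1}$ vanishes outside a disc system $h(U_\nu)$. Also $I(f)=M-\eps|d|$. Lemma~\ref{lem:dirichlet} and a change of variables give
\[
-2\pi\eps|d|\le\cE(f)-\cE(u_\eps)
=8\int_{\{u>\eps\}}\frac{|\vp|\,|h_{\bar z}|^2-\Re\bigl(\vp\,\overline{h_z}\,h_{\bar z}\bigr)}{|h_z|^2-|h_{\bar z}|^2}\,dA .
\]
Letting $\eps\to0$ we obtain $0\le-8t\Re\int\vp\,\xi_{\bar z}\,dA+O(t^2)$. Since $t$ has either sign and $\xi$ can be replaced by $i\xi$, the integral $\int\vp\,\xi_{\bar z}\,dA$ vanishes.

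By Weyl's lemma $\vp$ agrees almost everywhere with a holomorphic differential on $X\setminus(S\cup P)$. This differential is integrable near the punctures, so it has at most simple poles there. It has double poles at $S$, so its zeros are isolated. As it vanishes almost everywhere on $\Gamma$, the set $\Gamma$ has measure zero.
\end{proof}

From now on $\vp$ denotes the meromorphic extension.

\begin{lemma}\label{lem:local}
Let $x\in\Gamma$ and let $k-2$ be the order of $\vp$ at $x$. Then $u=|\Re w^{k/2}|$ in a holomorphic coordinate $w$ centered at $x$.
\end{lemma}

\begin{proof}
We have $k\ge1$, and termwise integration gives a coordinate $w$ with $2\int_x\sqrt\vp\,dz=\pm w^{k/2}$. The $k$ rays on which $\Re w^{k/2}=0$ cut a small disc about $x$ into sectors. On each sector a branch $\zeta$ of $\pm w^{k/2}$ is a coordinate, which identifies the sector with a half-disc $H\subset\{\Re\zeta>0\}$.

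On $\Omega\cap H$ we have $u_\zeta^2=1/4$. So on each component $W$ of $\Omega\cap H$, $u$ equals an affine function $\ell=\pm(\Re\zeta-c)$. Since $u$ is positive on $W$ and zero on $\partial W\cap H$, $W$ is the whole convex set $H\cap\{\ell>0\}$. Hence there is at most one component for each sign. As $\Omega$ is dense, $u=|\Re\zeta-c|$ throughout $H$ for a single constant $c$. Finally $u(x)=0$ gives $c=0$.
\end{proof}

Thus near each of its points the compact set $\Gamma$ consists of $k\ge1$ analytic rays, and $k=2$ with finitely many exceptions. So $\Gamma$ is a finite graph.

\subsection{The interfaces: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\mathring\Gamma$ be the preimage of $\Gamma$ in $\mathring\Sigma$. It is a finite graph with regular edges that contains the boundary circles; we subdivide it so that no edge is a loop. Let $N\subset\mathring\Sigma\setminus S$ be a closed regular neighborhood of $\mathring\Gamma$. For each edge choose a cross-cut of $N$ that meets $\mathring\Gamma$ once, in that edge. The cross-cuts divide $N$ into discs, one for each vertex.

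By \eqref{eq:inside} there are disc systems whose boundary lies in the interior of $N$. Among these choose $U$ with boundary transversal to the cross-cuts and meeting them in as few points as possible. Each $\partial U^i$ meets some cross-cut. Otherwise it would bound a disc without marked points, necessarily $X\setminus U^i$, contrary to Lemma~\ref{lem:large}. No arc of $\partial U$ inside a vertex disc has both ends on the same cross-cut. Otherwise an innermost such arc could be pushed across the cross-cut, removing two intersection points. So the cross-cuts met by $\partial U^i$, taken in order, define a closed edge path $\gamma^i$ in $\mathring\Gamma$ in which no edge is followed by its reverse.

Thicken each cross-cut to a band along its edge, in which $\partial U$ runs as parallel strands. Then shrink the bands onto the edges and the rest of $N$ onto the vertices. This moves $\partial U$ inside $N$, through boundaries of disc systems, and in the limit $\partial U^i$ tends uniformly to $\gamma^i$. Therefore the $\gamma^i$ are the interfaces of a configuration $\cD\in\cH(\cD_0)$. Let $D$ be the union of its droplets.

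It remains to show that $D=\Omega$ and $G_\cD=u$. Each component of $\Omega$ contains a source and misses the interfaces, so $\Omega\subset D$. The function $G_\cD-u$ is harmonic in $\Omega$. It is nonnegative there by the maximum principle, because $u=0$ on $\partial\Omega$. But by \eqref{eq:sup},
\[
\sum_ja_j(G_\cD-u)(z_j)=I(\cD)-M\le0 .
\]
So $G_\cD-u$ vanishes at every source, and hence on all of $\Omega$. In particular $I(\cD)=M$, and $\cD$ is a maximizer. If $D$ contained a point of $\Gamma$, then by density $u=G_\cD$ would be harmonic near that point, which Lemma~\ref{lem:local} rules out. Hence $D=\Omega$, and the interfaces cover $\Gamma$. This proves (i), and Lemmas~\ref{lem:hopf} and~\ref{lem:local} give (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cD$ from Proposition~\ref{prop:main}. Near an interface point in $\Sigma$ the pressure is $|\Re w^{k/2}|$ with $k\ge2$. If $k=2$, the gradients on the two sides are opposite. If $k\ge3$, the gradient tends to zero from every side. The interfaces do not turn back in $\Sigma$, so no slit has its tip there. Hence $\cD$ is a stationary solution.
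\end{proof}

\end{document}
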